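\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Interlayer electron-electron scattering and the line shape of two-dimensional\,-\,two-dimensional tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the resonant tunneling conductance between two clean two-dimensional electron systems which interact with each other as well as internally. The conductance is then not a convolution of spectral functions. We reduce it to a kinetic equation for the interlayer coherence and, to leading order in the Fermi-liquid logarithm, solve this equation exactly for any ratio of bias to temperature. Interlayer scattering splits off a Lorentzian which is narrower than any quasiparticle level. The width of the resonance vanishes with the layer separation although the quasiparticle scattering rate does not. For unequal densities, interlayer exchange can lock the resonance into a single Lorentzian, whose width we obtain together with the constant under the logarithm.
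\end{abstract}

\maketitle

\section{Introduction}

Electrons which tunnel between parallel two-dimensional (2D) layers keep their in-plane momentum, so that current flows only when the two subband edges nearly coincide~\cite{eis}. In high-mobility GaAs double wells the resonance broadens roughly as $T^2$, and the broadening is used as a measure of the electron-electron scattering rate~\cite{mur,turner}. Jungwirth and MacDonald~\cite{jm} and Zheng and Das Sarma~\cite{zds} supplied the theory behind this use. Reference~\cite{jm} expresses the conductance as a convolution of the spectral functions of two independent layers of equal density, and finds numerically that its half-width exceeds the scattering rate at the Fermi energy by a factor of $1.1$ to $1.16$. Later work refined the single-particle rate~\cite{rw,qv,gv,liao} and treated unequal densities~\cite{mqg}. To our knowledge the convolution has been retained throughout. Guerrero-Becerra {\it et al.}~\cite{gtp}, who applied it to graphene, pointed out that the neglect of interlayer interactions is unjustified for thin barriers and left their inclusion open.

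There is a simple reason for the convolution to fail. A potential which is the same in both layers shortens the life of a quasiparticle but does not disturb the relative phase of its amplitudes in the two layers. This cancellation is known for static disorder~\cite{ks,zm}, and a similar interference occurs in plasmon-assisted tunneling~\cite{ebs}. In the language of the layer pseudospin, \'Swierkowski and MacDonald~\cite{sm} studied the static effect of interlayer exchange, and Abedinpour {\it et al.}~\cite{abed} calculated the damping of the pseudospin resonance of tunnel-split bilayers by expanding in the layer separation.

In this article we find the 2D-2D tunneling line shape with interlayer interactions included. In Section II the conductance is expressed through the resolvent of a collision operator. In Section III we show that this operator depends on the interactions only through the quasiparticle scattering rate and one number $\lambda$, which we evaluate at arbitrary layer separation in the random phase approximation (RPA). We then obtain the resolvent for any ratio of bias to temperature. Equations~(\ref{G}) and (\ref{M}) are the main result. Section IV describes the line shapes for equal and unequal densities, and Section V summarizes the results and their limitations.

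We borrow from the theory of Fermi-liquid transport the idea of Fourier transforming the collision integral in energy~\cite{bs,jsw}, which was recently applied to the conductivity~\cite{kym}. For $eV\ll T$ our equation has the form of the one solved by Pethick and Schwenk~\cite{ps} for spin relaxation, and the mathematics of that limit is not new. At finite bias a related equation governs transverse spin diffusion in polarized Fermi liquids~\cite{spin}. We are not aware of an earlier solution which holds for all bias and all detuning across the resonance, or of an application to tunneling.

\section{Tunneling conductance of interacting layers}

We take two spin-degenerate parabolic bands in planes a distance $d$ apart and set $\hbar=k_B=1$. The Hamiltonian is
\begin{equation}
H=H_0-t\sum_{\vec k,\sigma}\left(c^{+}_{\vec k\sigma L}c_{\vec k\sigma R}+{\rm h.c.}\right).
\end{equation}
$H_0$ contains the intralayer interaction $v(q)=q_{TF}/g_0q$ and the interlayer interaction $v(q)e^{-qd}$, where $g_0=m/\pi$ and $q_{TF}$ is the Thomas-Fermi wavevector. There is no disorder. We assume that $t$ is small compared with the width of the resonance and calculate the current to order $t^2$.

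Since $H_0$ conserves the number of electrons in each layer, the unperturbed state is a Gibbs state with chemical potentials $\mu_{L,R}=\pm\Omega/2$, where $\Omega=eV$. We write the quasiparticle energies as $\xi_k\pm\Delta/2$. The Fermi energies of the layers then differ by $\Omega-\Delta$. The resonance occurs at small detuning $\Delta$, which means at zero bias for equal densities and at finite bias otherwise. We work at fixed density and $d$ in the regime
\begin{equation}
\label{regime}
|\Delta|\ll{\cal E}\equiv\max(T,|\Omega|),\qquad \Lambda\equiv\ln(E_F/{\cal E})\gg1 .
\end{equation}

We make the usual approximations of Fermi-liquid kinetic theory. All the propagators involved are close to the mass shell, so the self-energy is taken to be independent of $\xi_k$. Its Hermitian part renormalizes $m$, $t$ and $\Delta$, and adds a molecular field to the interlayer matrix element, which becomes
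\begin{equation}
\label{h}
h=-t+F\Phi,\qquad \Phi=\int d\xi_k\,\langle c^{+}_{\vec k\sigma R}c_{\vec k\sigma L}\rangle .
\end{equation}
Here $F$ is the Landau parameter for interlayer exchange. To first order in the screened interlayer interaction it is $-g_0/2$ times the Fermi-surface average of that interaction, and it is small at high density or large $d$. The rest of the Hermitian part is of order ${\cal E}^2/E_F$. It is smaller than the damping by a factor $1/\Lambda$ and will be dropped.

The Green's function is a matrix in the layer index, with
$({\cal G}^{R,A})^{-1}=E-\xi_k-\hat h\pm i\hat\gamma/2$. The Hermitian matrix $\hat h$ has $h_{LL}=-h_{RR}=\Delta/2$ and $h_{LR}=h$, and $\hat\gamma=\Sigma^{\rm in}+\Sigma^{\rm out}$ is the sum of the in- and out-scattering rates. Subtracting the right and left forms of the equation ${\cal G}^<=i{\cal G}^R\Sigma^{\rm in}{\cal G}^A$ gives
\begin{equation}
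-[\hat h,{\cal G}^<]+\frac i2\{\hat\gamma,{\cal G}^<\}
=i\left(\Sigma^{\rm in}{\cal G}^A-{\cal G}^R\Sigma^{\rm in}\right).
\end{equation}
Following Prange and Kadanoff~\cite{pk} we integrate over $\xi_k$. With $\int d\xi_k\,{\cal G}^{R,A}=\mp i\pi$ and $\rho(E)=\int d\xi_k\,{\cal G}^</2\pi i$ we find
\begin{equation}
\label{kin}
-i[\hat h,\rho]-\tfrac12\{\hat\gamma,\rho\}+\Sigma^{\rm in}=0 .
\end{equation}
To first order in $t$ the diagonal elements of $\rho$ are the Fermi functions $n_{L,R}=n_F(E\mp\Omega/2)$. We define
\begin{equation}
\bar n=\frac{n_L+n_R}{2},\qquad f=\frac{n_L-n_R}{\Omega},\qquad \int dE\,f=1 .
\end{equation}
The off-diagonal element $\phi=\rho_{LR}$ of Eq.~(\ref{kin}) obeys
\begin{equation}
\label{phi}
({\cal C}+i\Delta)\phi=ih\Omega f,\qquad
{\cal C}\phi\equiv\tfrac12(\gamma_{LL}+\gamma_{RR})\phi+\bar n\,\gamma_{LR}-\Sigma^{\rm in}_{LR}.
\end{equation}
The last two terms of ${\cal C}\phi$ are linear in $\phi$. They are the vertex corrections, and they vanish for independent layers. All that we need from Eq.~(\ref{phi}) is the function
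\begin{equation}
\label{R}
R(z)=\int dE\,({\cal C}+z)^{-1}f\equiv\frac{1}{z+M(z)} .
\end{equation}

In $\Phi$ the integral over $E$ precedes that over $\xi_k$, while in $\int dE\,\phi$ the order is reversed. The difference comes from far from the Fermi surface and is therefore the same as in equilibrium, where $\phi=0$ and $\Phi=h\int d\xi\,n_F'(\xi)=-h$. Hence $\Phi=-h\Pi$ with $\Pi=1-i\Omega R(i\Delta)$, and Eq.~(\ref{h}) gives $\Phi=t\Pi/(1+F\Pi)$. The current through an area $S$ is $I=-2eg_0S\,t\,{\rm Im}\,\Phi$. For $G=I/V$ we obtain
\begin{equation}
\label{G}
G=G_*\,\frac{{\rm Re}\,M(i\Delta)}{\left|(1+F)M(i\Delta)+i\delta\right|^2},\qquad
\delta=(1+F)\Delta-F\Omega,
\end{equation}
where $G_*=2e^2g_0St^2$. For $F=0$ this is $G_*{\rm Re}\,R(i\Delta)$. If the vertex corrections are also omitted it is the convolution formula of Ref.~\cite{jm}.

The relation of $\Delta$ to $V$ is fixed by electrostatics. If the densities are held constant, $d\Delta/d\Omega=1$. If the gate charges are held constant, a transfer $\delta n$ between the layers changes the difference of Fermi energies by $2\delta n/g_0$ and, in the Hartree approximation, changes $\Delta$ by $2q_{TF}d\,\delta n/g_0$. In that case
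\begin{equation}
\label{eta}
\frac{d\Delta}{d\Omega}=\eta\equiv\frac{q_{TF}d}{1+q_{TF}d}.
\end{equation}

\section{Electron-electron collision operator}

In the conserving form of the RPA the element $\Sigma_{ll'}$ of the self-energy is built from ${\cal G}_{ll'}$ and the screened interaction $W_{ll'}$. A polarization loop with one off-diagonal line vanishes, so $W$ is unchanged at first order in $t$. Its fluctuations are thermal even at finite bias, because the densities commute with the layer populations. Thus
\begin{eqnarray}
\label{sig}
\Sigma^{\rm in}_{ll'}(E)&=&\int dE'\,K_{ll'}(\omega)N(\omega)\,\rho_{ll'}(E'),\nonumber\\
\Sigma^{\rm out}_{ll'}(E)&=&\int dE'\,K_{ll'}(\omega)[1+N(\omega)]\,[\delta_{ll'}-\rho_{ll'}(E')],\\
K_{ll'}(\omega)&=&-2\int\frac{d^2q}{(2\pi)^2}\,{\rm Im}\,W_{ll'}(q,\omega)\,
\delta(\xi_{k}-\xi_{\vec k-\vec q}-\omega).\nonumber
\end{eqnarray}
Here $\omega=E-E'$ and $N$ is the Bose function. Near the Fermi surface $K_{ll'}$ is odd in $\omega$ and $K_{RR}=K_{LL}$. We put $K_\pm=K_{LL}\pm K_{LR}$. Substitution in Eq.~(\ref{phi}) gives
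\begin{equation}
\label{C}
{\cal C}\phi=\gamma_-(E)\phi(E)+\int dE'\left[P(E',E)\phi(E)-P(E,E')\phi(E')\right],
\end{equation}
with
\begin{eqnarray}
\label{P}
P(E,E')&=&K_{LR}(E-E')\,[N(E-E')+\bar n(E)],\nonumber\\
\gamma_-(E)&=&\int d\omega\,K_-(\omega)\,[N(\omega)+\bar n(E+\omega)].
\end{eqnarray}
The integral in Eq.~(\ref{C}) moves coherence from one energy to another without destroying it. Only the antisymmetric interaction $K_-$ destroys it.

The operator ${\cal C}$ obeys detailed balance at any bias. With $D(E)=\cosh(E/T)+\cosh(\Omega/2T)$ we have $f=\sinh(\Omega/2T)/\Omega D$ and $1-2\bar n=\sinh(E/T)/D$, so that
\begin{equation}
\label{db}
N(E-E')+\bar n(E)=
\frac{\cosh\frac{E+E'}{2T}+\cosh\frac{\Omega}{2T}\cosh\frac{E-E'}{2T}}
{2D(E)\sinh\frac{E-E'}{2T}} .
\end{equation}
Therefore $P(E,E')f(E')$ is symmetric, and ${\cal C}$ is Hermitian in the scalar product $(\phi_1,\phi_2)=\int dE\,\phi_1^*\phi_2/f$. It commutes with $E\to-E$ and satisfies ${\cal C}f=\gamma_-f$. For $\phi=f\psi$,
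\begin{equation}
(\phi,{\cal C}\phi)=\int dE\,f\gamma_-|\psi|^2
+\tfrac12\int dE\,dE'\,P(E,E')f(E')\,|\psi(E)-\psi(E')|^2 ,
\end{equation}
which is positive when $K_{LR}/\omega\ge0$ and $K_-/\omega>0$. Since $R=(f,({\cal C}+z)^{-1}f)$ and $(f,f)=1$, there is a probability distribution $d\mu$ of positive rates such that
\begin{equation}
\label{mu}
R(z)=\int\frac{d\mu(\gamma)}{\gamma+z},\qquad
M(\infty)=\int\gamma\,d\mu=\int dE\,f\gamma_-\equiv\bar\gamma .
\end{equation}

\subsection{Scattering kernels in the random phase approximation}

The screened interactions are
\begin{equation}
g_0(W_{LL}\pm W_{LR})\equiv w_\pm
=\left[\frac{q}{q_{TF}(1\pm e^{-qd})}-\frac{\chi_0(q,\omega)}{g_0}\right]^{-1},
\end{equation}
so that ${\rm Im}\,w_\pm=|w_\pm|^2\,{\rm Im}\,\chi_0/g_0$. For $q$ farther than ${\cal E}/v_F$ from both $0$ and $2k_F$, the free susceptibility is $\chi_0=-g_0[1+i\omega/(v_Fq\,c_q)]$ with $c_q=(1-q^2/4k_F^2)^{1/2}$. The angular integral of the $\delta$-function in Eq.~(\ref{sig}) is $2/(v_Fq\,c_q)$. Using $g_0v_F^2=2E_F/\pi$ we find
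\begin{equation}
\label{Kq}
K_\pm(\omega)=\frac{\omega}{2\pi E_F}\int\frac{dq}{q}\,\frac{|w_\pm|^2}{c_q^2}.
\end{equation}
For $q\ll k_F,q_{TF},1/d$ the same formula holds down to the kinematic limit $s\equiv|\omega|/v_Fq=1$, provided that $c_q^2$ is replaced by $1-s^2$. In this range
\begin{equation}
\label{dyn}
|w_+|^2=1-s^2,\qquad |w_-|^2=\frac{\eta^2(1-s^2)}{1-(1-\eta^2)s^2},
\end{equation}
and the end point $s=1$ is not singular. Small $q$ therefore contributes $\Lambda w_\pm^2(0)$ to the integral, where $w_\pm(q)$ denotes the static value. The neighborhood of $2k_F$ contributes $\frac12\Lambda w_\pm^2(2k_F)$. A difference of order $\Omega/v_F$ between the Fermi wavevectors affects only the cutoffs of these logarithms. To leading order in $\Lambda$,
\begin{equation}
\label{ohm}
K_{LL}=\kappa\omega,\qquad K_{LR}=\lambda\kappa\omega,
\end{equation}
where
\begin{equation}
\label{lam}
\kappa=\frac{\Lambda(U_++U_-)}{4\pi E_F},\qquad
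\lambda=\frac{U_+-U_-}{U_++U_-},
\end{equation}
\begin{equation}
U_+=1+\tfrac12w_+^2(2k_F),\qquad U_-=\eta^2+\tfrac12w_-^2(2k_F).
\end{equation}
Because $w_+>w_->0$, we have $0<\lambda<1$. The quasiparticle width is
\begin{equation}
\label{qp}
\gamma_{ll}(E)=\frac\kappa2\left[(E-\mu_l)^2+\pi^2T^2\right],
\end{equation}
and we call its minimum $\gamma_0=\kappa\pi^2T^2/2$.

For $d\to\infty$, Eq.~(\ref{lam}) gives the known single-layer rate~\cite{gv}, in which the $2k_F$ term has half the weight assigned to it in Ref.~\cite{jm}. The limit is approached slowly, with $\lambda\simeq1/(U_+q_{TF}d)$, because $K_{LR}$ contains the product of an interlayer and an intralayer amplitude. For $d\to0$, $1-\lambda$ vanishes as $d^2$. When $q_{TF}$ and $1/d$ are both small compared with $k_F$, $\lambda=(1-\eta^2)/(1+\eta^2)$.

\subsection{Scattering kernels beyond the RPA}

Exchange, local-field corrections~\cite{jm,qv} and repeated scattering~\cite{cmgg} modify the scattering amplitude. We now show that they change $\kappa$ and $\lambda$ but not the form of ${\cal C}$. Let $A$ be the antisymmetrized quasiparticle amplitude, regarded as a matrix in the spin and layer indices of two particles. It conserves spin and the number of particles in each layer, and it is symmetric under $L\leftrightarrow R$. The in-scattering rate is
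\begin{equation}
\label{gen}
\Sigma^{\rm in}(E)=\int dE_2\,dE_3\,dE_4\,\delta(E+E_2-E_3-E_4)
\left\langle{\rm Tr}_2\left\{A(\rho_3\otimes\rho_4)A^\dagger\,[1\otimes(1-\rho_2)]\right\}\right\rangle ,
\end{equation}
and $\Sigma^{\rm out}$ follows from $\rho\leftrightarrow1-\rho$. The brackets denote the integral over directions, with constant factors absorbed. As usual in Fermi-liquid transport we assume that this integral does not depend on the energies. In two dimensions, where they enter through the cutoff of a logarithm, this is an assumption of logarithmic accuracy.

On the diagonal, conservation of layer populations requires $\mu_3+\mu_4-\mu_2=\mu_l$. Equation~(\ref{qp}) follows with $\kappa=\frac14\langle{\rm Tr}\,AA^\dagger\rangle$.

In $\Sigma_{LR}$ one of the three lines is off-diagonal. If it is line 3 or 4, the other two lines belong to the same layer and their energy integral is $\omega N(\omega)$, whatever the bias. These terms have the form~(\ref{sig}) with $K_{LR}=\kappa_1\omega$, where
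\begin{equation}
\kappa_1=\tfrac18\langle{\rm Tr}\,XAXA^\dagger\rangle,\qquad
X=\tau_x\otimes1+1\otimes\tau_x ,
\end{equation}
and $\tau_x$ interchanges the layers. If it is line 2, then lines 3 and 4 belong to opposite layers. Since $\mu_L+\mu_R=0$, the bias again drops out, and the contribution to $\Sigma^{\rm in}_{LR}$ is
\begin{equation}
-\kappa_2\int dE_2\,(E+E_2)N(E+E_2)\,\phi(E_2),\qquad
\kappa_2=\tfrac14\langle{\rm Tr}\,AA^\dagger(\tau_x\otimes\tau_x)\rangle .
\end{equation}
The contribution to $\Sigma^{\rm out}_{LR}$ has the opposite sign and $1+N$ in place of $N$. The source $f$ is even in $E$, so only even $\phi$ occur. Putting $E_2=-E'$ we recover Eq.~(\ref{sig}) with $K_{LR}=-\kappa_2\omega$.

Equation~(\ref{ohm}) therefore holds with $\lambda\kappa=\kappa_1-\kappa_2$. Using $X^2=2+2\tau_x\otimes\tau_x$ and the fact that $A$ commutes with $\tau_x\otimes\tau_x$, we can write this as
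\begin{equation}
\label{comm}
1-\lambda=\frac{\langle{\rm Tr}\,[A,X][A,X]^\dagger\rangle}{4\langle{\rm Tr}\,AA^\dagger\rangle}.
\end{equation}
Thus $\lambda\le1$, with equality when collisions conserve pseudospin, and $\lambda=0$ for independent layers. In what follows we take $0\le\lambda<1$, which includes the whole RPA range.

\subsection{Analytic solution at arbitrary bias and temperature}

We introduce
\begin{equation}
x=\frac{E}{\pi T},\qquad b=\frac{\Omega}{2\pi T},\qquad
2\lambda=\nu(\nu+1),\qquad p^2=1+b^2+\frac{z}{\gamma_0},
\end{equation}
with $0\le\nu<1$ and ${\rm Re}\,p>0$, and normalize $f$ to $\int f\,dx=1$. By Eqs.~(\ref{C}) and (\ref{ohm}), $\gamma_0R=\int y\,dx$, where $y$ solves
\begin{equation}
\label{ie}
(x^2+p^2)\,y(x)-\lambda\int dx'\,(x-x')
\left[\coth\frac{\pi(x-x')}{2}-1+2\bar n(x)\right]y(x')=f(x).
\end{equation}
In terms of $y/\sqrt f$ the integral has a symmetric kernel $J(x,x')$. Equation~(\ref{db}) and the inequality $D\ge2\cosh^2(\pi x/2)$ show that
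\begin{equation}
\label{J}
0<J(x,x')\le\cosh(\pi b)\,\frac{x-x'}{\sinh[\pi(x-x')/2]},\qquad J(0,0)=\frac2\pi ,
\end{equation}
with equality in the upper bound at $b=0$. The integral operator is bounded, so for ${\rm Re}\,z\ge0$ there is a unique solution with $\int dx\,|y|^2/f$ finite. It is even and all its moments exist.

The obstacle to a Fourier transform is the term $\bar n(x)$. It multiplies only the zeroth and first moments of $y$, and we remove both by writing
\begin{equation}
y=\gamma_0R\,f+r .
\end{equation}
The remainder $r$ is even and has zero integral, so its transform $\hat r(u)=\int dx\,e^{iux}r(x)$ is $O(u^2)$ at small $u$. We now use three facts: ${\cal C}f=(1-\lambda)\gamma_0(1+b^2+x^2)f$; the transform of $x\coth(\pi x/2)$ is $-2/\sinh^2u$ for $u\ne0$; and
\begin{equation}
\hat f(u)=\frac{\sin bu}{b\sinh u}.
\end{equation}
Equation~(\ref{ie}) becomes, for $u>0$,
\begin{equation}
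\label{ode}
\left[-\partial_u^2+p^2+\frac{\nu(\nu+1)}{\sinh^2u}\right]\hat r
=(1-zR)\,\hat f-(1-\lambda)\gamma_0R\,(1+b^2-\partial_u^2)\hat f .
\end{equation}
The decaying solution of the homogeneous equation is a Legendre function,
\begin{equation}
Q(u)=e^{-pu}\,{}_2F_1\!\left(-\nu,\nu+1;1+p;\frac{-1}{e^{2u}-1}\right),
\end{equation}
which behaves as $u^{-\nu}$ at the origin. We multiply Eq.~(\ref{ode}) by $Q$ and integrate over $u>0$. The left side reduces to the boundary values of $Q'\hat r-Q\hat r'$. These vanish at infinity because $\hat r$ and $\hat r'$ are bounded, and at the origin because they are $O(u^{1-\nu})$. Since $1-zR=MR$, the result is
\begin{equation}
\label{M}
M(z)=(1-\lambda)\,\gamma_0\;
\frac{\displaystyle\int_0^\infty du\,Q(u)\left(1+b^2-\partial_u^2\right)\frac{\sin bu}{\sinh u}}
{\displaystyle\int_0^\infty du\,Q(u)\,\frac{\sin bu}{\sinh u}} .
\end{equation}
With Eq.~(\ref{G}) this gives the whole resonance for any $eV/T$.

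Three limits provide checks. At $\lambda=0$, $Q=e^{-pu}$, and two integrations by parts give $\gamma_0R=p^{-1}\int_0^\infty du\,e^{-pu}\hat f=\int dx\,f/(x^2+p^2)$, the result for independent layers. As $\lambda\to1$, $M\to0$, as pseudospin conservation requires. For large $z$ the integrals are dominated by small $u$, where $\hat f=1-(1+b^2)u^2/6$, and
\begin{equation}
\label{gbar}
M\to\bar\gamma=\tfrac43(1-\lambda)(1+b^2)\gamma_0
=\frac{(1-\lambda)\kappa}{6}\left(4\pi^2T^2+\Omega^2\right),
\end{equation}
in agreement with Eq.~(\ref{mu}).

At $T=0$ the solution takes a closed form. We rescale energies as $x=2E/\Omega$, and put $\gamma_V=\kappa\Omega^2/8$ and $p^2=1+z/\gamma_V$. The solution is confined to $|x|<1$, where
\begin{equation}
(x^2+p^2)\,y-\lambda\int_{-1}^1dx'\,|x-x'|\,y(x')=\tfrac12 .
\end{equation}
The function $Y=(x^2+p^2)y$ obeys $Y''=2\lambda Y/(x^2+p^2)$. Its even solution is proportional to ${}_2F_1(\frac\nu2,-\frac{1+\nu}2;\frac12;-x^2/p^2)$. The integral equation also gives $Y'(1)=\lambda\gamma_VR$ and $Y(1)-Y'(1)=\frac12$. Hence
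\begin{equation}
\label{T0}
R(z)=\frac{1}{\gamma_V+z}\;
\frac{{}_2F_1\left(1+\frac\nu2,\frac{1-\nu}2;\frac32;-p^{-2}\right)}
{{}_2F_1\left(\frac\nu2,-\frac{1+\nu}2;-\frac12;-p^{-2}\right)} .
\end{equation}
This reduces to $\arctan(1/p)/\gamma_Vp$ at $\nu=0$ and to $1/z$ at $\nu=1$.

\section{Resonance line shapes}

We first set $F=0$. By Eq.~(\ref{mu}) the conductance is then a positive superposition of Lorentzians in $\Delta$. For independent layers their widths start at $(1+b^2)\gamma_0$. At $T>0$, any $\lambda>0$ produces a discrete Lorentzian below this threshold. To see this, take the trial function $1/(x^2+p^2)$ with small real $p$. By Eq.~(\ref{J}) the expectation value of $x^2+p^2-\lambda J$ is $\pi/p-2\pi\lambda p^{-2}[1+o(1)]$, which is negative. The bound in Eq.~(\ref{J}) also makes $J$ relatively compact with respect to $x^2$, so the continuum does not move and the lowest eigenvalue is isolated. Since $J>0$, its eigenfunction is positive and has nonzero overlap with $\sqrt f$.

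For equal densities the resonance lies at $|\Omega|\sim\gamma_0\ll T$. Then $b=0$, and the decomposition can be made explicit. The kernel $J$ is a convolution with transform $2\,{\rm sech}^2u$, and
\begin{equation}
{\cal C}/\gamma_0\;\to\;-\partial_u^2+1-\nu(\nu+1)\,{\rm sech}^2u,\qquad
\sqrt f\;\to\;2^{-1/2}\,{\rm sech}\,u ,
\end{equation}
as in Refs.~\cite{bs,jsw,ps}. The only even bound state is ${\rm sech}^\nu u$, with eigenvalue $1-\nu^2$. The even continuum states, with eigenvalue $1+k^2$, are
\begin{equation}
\varphi_k=\cosh^{-\nu}\!u\;{}_2F_1\!\left(\tfrac{ik-\nu}2,\tfrac{-ik-\nu}2;\tfrac12;-\sinh^2u\right).
\end{equation}
At large $u$ they behave as $c(k)e^{iku}+{\rm c.c.}$, with
$c(k)=\sqrt\pi\,2^{-ik}\Gamma(ik)/[\Gamma(\frac{ik-\nu}2)\Gamma(\frac{1+\nu+ik}2)]$,
so they enter the completeness relation with weight $dk/4\pi|c|^2$. The substitution $\sinh^2u\to u$ and formula 7.512.10 of Ref.~\cite{gr} give
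\begin{equation}
\int_{-\infty}^\infty du\,\varphi_k\,{\rm sech}\,u
=\frac{\pi^{3/2}\,{\rm sech}(\pi k/2)}{\Gamma(1+\frac\nu2)\Gamma(\frac{1-\nu}2)} .
\end{equation}
The overlap with the bound state is a beta function. Collecting terms,
\begin{equation}
\label{spec}
R(z)=\frac{Z}{(1-\nu^2)\gamma_0+z}+\int_0^\infty\frac{\sigma(k)\,dk}{(1+k^2)\gamma_0+z},
\end{equation}
where
\begin{equation}
Z=\frac{\sqrt\pi\,\Gamma(\frac{1+\nu}2)^2\,\Gamma(\nu+\frac12)}{2\,\Gamma(1+\frac\nu2)^2\,\Gamma(\nu)},\qquad
\sigma(k)=\frac k4\tanh\frac{\pi k}2
\left|\frac{\Gamma(\frac{ik-\nu}2)\,\Gamma(\frac{1+\nu+ik}2)}{\Gamma(1+\frac\nu2)\,\Gamma(\frac{1-\nu}2)}\right|^2 .
\end{equation}
The discrete line is narrower than any quasiparticle level. Its weight grows rapidly at first, as $Z\simeq\pi^2\lambda$, and reaches unity at $\lambda=1$.

Let $\gamma_G$ be the half-width of $G$ as a function of $\Delta$. It cannot be less than the smallest rate in $d\mu$. Moreover $R(0)=\int d\mu\,2\gamma/(\gamma^2+\gamma_G^2)\le1/\gamma_G$, and $1/R(0)\le\bar\gamma$ by convexity. For equal densities, therefore,
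\begin{equation}
\label{bounds}
(1-\nu^2)\,\gamma_0\le\gamma_G\le\frac1{R(0)}\le\tfrac43(1-\lambda)\,\gamma_0 .
\end{equation}
At $\lambda=0$, $1/R(0)=12\gamma_0/\pi^2$, consistent with the ratio $1.1$ to $1.16$ found in Ref.~\cite{jm}. That ratio is not a general property of 2D-2D tunneling. For $\lambda>1/4$, which means $q_{TF}d<3.4$ when the $2k_F$ terms are negligible, $\gamma_G$ is smaller than $\gamma_0$. As $d\to0$ the outer bounds coincide and $\gamma_G/\gamma_0$ vanishes as $d^2$. The half-width in $eV$ at fixed gate charge, $\gamma_G/\eta$, vanishes as $d$.

The samples of Murphy {\it et al.}~\cite{mur} are near the opposite limit. Taking $q_{TF}=2k_F$ and measuring $d$ between well centers, we have $q_{TF}d=7.5$ to $10.8$ and $\lambda=0.11$ to $0.08$. At $\lambda=0.11$ the discrete line already carries about 60\% of the weight. The mean width in voltage, relative to that of independent layers, is $U_-/\eta U_+=0.91$ to $0.93$. Its variation is small, which is compatible with the absence of a barrier-thickness dependence in the experiment. These numbers are only indicative, since $\Lambda$ is not large at the experimental temperatures.

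We now restore $F$ and consider unequal densities. The resonance in Eq.~(\ref{G}) lies near $\Delta=F\Omega/(1+F)$, which is inside the regime~(\ref{regime}) if $|F|\ll1$ or $|\Omega|\ll T$. When $|F\Omega|\ll\bar\gamma$ this displacement is unimportant. When
\begin{equation}
\label{lock}
|F\Omega|\gg\kappa\left(4\pi^2T^2+\Omega^2\right),
\end{equation}
$M$ takes its limiting value across the whole resonance and
\begin{equation}
\label{lor}
G=G_*\,\frac{\bar\gamma}{(1+F)^2\bar\gamma^2+\delta^2}.
\end{equation}
The exchange field locks together the pseudospins at different energies, as the molecular field does for spin currents in polarized Fermi liquids~\cite{spin}, and the line becomes a single Lorentzian. At $T=0$, condition~(\ref{lock}) holds for a sufficiently small density difference however weak the interlayer exchange may be. Equations~(\ref{G}) and (\ref{M}) describe the entire crossover.

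In the locked regime we can go beyond the leading logarithm. Both ${\cal C}$ and the Hermitian terms dropped in Section II are now small compared with $\Delta$. To first order the latter only shift the line, and the width is $\bar\gamma$ of Eq.~(\ref{mu}) for any form of the kernels. With $B(\omega)=\omega N(\omega)=\int dE\,n_F(E+\omega)[1-n_F(E)]$ it is
\begin{equation}
\label{gK}
\bar\gamma=\int d\omega\,K_-(\omega)\left[N(\omega)+\frac{B(\omega-\Omega)-B(\omega+\Omega)}{2\Omega}\right].
\end{equation}
We evaluate this in the RPA for $q_{TF},1/d\ll k_F$, where the $2k_F$ term is negligible. Split the integral in Eq.~(\ref{Kq}) at a wavevector $q_0$ with $|\omega|/v_F\ll q_0\ll1/d$. By Eq.~(\ref{dyn}) the lower part is $\eta^2\ln(v_Fq_0/\eta|\omega|)$, and the upper part is static. Thus
\begin{equation}
K_-=\frac{\eta^2\omega}{2\pi E_F}\ln\frac{E_-}{|\omega|},\qquad
\ln E_-=\lim_{q_0\to0}\left[\ln\frac{v_Fq_0}{\eta}+\int_{q_0}^\infty\frac{dq}{q}\,\frac{w_-^2(q)}{\eta^2}\right].
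\end{equation}
For $q_{TF}d\gg1$, $E_-=v_Fq_{TF}\exp(-1)$. For $q_{TF}d\ll1$, $E_-=(v_F/4\eta d)\exp(\frac32-C_E)$, where $C_E$ is Euler's constant. The bracket in Eq.~(\ref{gK}) is $\omega/[4T\sinh^2(\omega/2T)]$ for $|\Omega|\ll T$. At $T=0$ it is ${\rm sgn}\,\omega\,(1-|\omega/\Omega|)/2$ for $|\omega|<|\Omega|$ and zero otherwise. The two limits give
\begin{eqnarray}
\bar\gamma&=&\frac{\pi\eta^2T^2}{3E_F}\left[\ln\frac{E_-}{T}-\frac32+C_E-\frac{\zeta'(2)}{\zeta(2)}\right],
\qquad|eV|\ll T,\\
\bar\gamma&=&\frac{\eta^2(eV)^2}{12\pi E_F}\left[\ln\frac{E_-}{|eV|}+\frac56\right],
\qquad T\ll|eV| .
\end{eqnarray}
The constant in the first bracket is $-0.353$.

\section{Summary}

When the two layers interact, a 2D-2D tunneling experiment measures the decay of interlayer coherence, which differs from the decay of a quasiparticle. We have shown that the resonance depends on the interactions through three quantities: the quasiparticle scattering rate, the interlayer scattering parameter $\lambda$, and the exchange parameter $F$. Equations~(\ref{G}) and (\ref{M}) give its shape at any ratio of bias to temperature, and the theory of independent layers is the special case $\lambda=F=0$. Interlayer scattering produces a discrete line narrower than the quasiparticle levels, and interlayer exchange can turn the resonance of unequal layers into a single Lorentzian. The correction to the linewidth is modest for the GaAs samples of Ref.~\cite{mur}. For $q_{TF}d\lesssim1$ it is large, and the width cannot be converted into a lifetime without a knowledge of $\lambda$.

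The kinetic equation has been solved without approximation, but it rests on Fermi-liquid theory for clean layers and weak tunneling. Except for the width of the locked line, our results have relative corrections of order $1/\ln(E_F/{\cal E})$. The explicit values of $\kappa$, $\lambda$ and $E_-$ are those of the RPA. Corrections to the RPA change $\kappa$ and, through Eq.~(\ref{comm}), $\lambda$, while leaving the family of line shapes the same.

\end{document}
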